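\documentclass[prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Certification of variational observables at extensive energy error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manchanda recently showed that a variational energy error $\epsilon$ leaves an observable uncertain by $\sqrt{2\epsilon\chi_O}$, where $\chi_O$ is its static susceptibility. That law is established as $\epsilon\to0$ in a fixed gapped system, whereas the energy error of a many-body calculation grows with the number of sites $N$. We determine the uncertainty beyond this limit. For any Hamiltonian, we tighten both of the earlier bounds until they differ by at most a factor of two, at every $\epsilon$ and without a gap. For transverse-field Ising ferromagnets on any graph, we prove that the uncertainty of the magnetisation controls that of every few-body observable, diagonal or not, with a constant independent of $N$ and of the gap. Throughout the paramagnetic phase, in any dimension, we prove the square-root law for extensive finite-range observables, with its exact coefficient and with $\epsilon/N$ as the small parameter. Certification survives at the critical point. On a critical chain of $L$ sites with $\epsilon\geq1/L$, intensive few-body observables are in error by at most order $(\epsilon/L)^{1/16}$, and this exponent is optimal.
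\end{abstract}

\maketitle

\section{Introduction}

A variational calculation is usually judged by its energy and then used for something else, such as a magnetisation, a correlation function or a dipole. What the first number guarantees about the others is an old question. Eckart's criterion~\cite{Eckart} bounds the infidelity by $\epsilon/\Delta$, the energy error over the spectral gap. Manchanda~\cite{Manchanda} gave an answer specific to the observable: the largest error compatible with the energy, called the certification radius, is $\sqrt{2\epsilon\chi_O}\,[1+\mathcal O(\sqrt\epsilon)]$.

The difficulty lies in the range of this statement. Its lower bound requires $\epsilon$ to be below a mean excitation energy, and its upper bound has a second term which can grow with the inverse gap and with the system size. A tensor network of fixed bond dimension, or a circuit of fixed depth, typically has $\epsilon\propto N$. Its overlap with the ground state can then be exponentially small, and an expansion around that state is of little use. At a critical point the gap closes as well, and Ref.~\cite{Manchanda} suggests that certification then requires the total energy error to shrink as the system grows.

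Several approaches address parts of this problem. Semidefinite relaxations bound observables numerically for a given instance~\cite{Wang,Fawzi}. Size-independent bounds in terms of the total excess energy are known for classes of frustration-free reference Hamiltonians~\cite{Capel}. Response theory is controlled uniformly in $N$ if the perturbed Hamiltonian is known to remain gapped~\cite{BDF}. For diagonal observables of sign-free Hamiltonians, a bound on the radius is a transport--information inequality in the sense of Refs.~\cite{GLWY,GGW}.

In this paper we first determine the radius to within a factor of two for every Hamiltonian and every $\epsilon$. We then turn to the quantum Ising ferromagnet, whose one-dimensional case is the first example studied in Ref.~\cite{Manchanda}. There we prove that the magnetisation certifies all few-body observables, that the square-root law extends to extensive $\epsilon$ in the whole paramagnetic phase, and that criticality does not prevent certification. The arguments require no small coupling, and they assume nothing about the gap of a perturbed Hamiltonian.

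\section{Certification bounds}

Let $\ket{\psi_0}$ be a ground state of $H$ with energy $E_0$, let $K=H-E_0$, and let $O$ be a bounded observable with $O_{00}=\braket{\psi_0|O|\psi_0}$. The certification radius is
\begin{equation}
\delta_O(\epsilon)=\sup\{\,|\Tr(O\rho)-O_{00}|:\ \Tr(K\rho)\leq\epsilon\,\},
\end{equation}
where $\rho$ runs over density matrices. Write $\Pi_\text{ex}=\mathbb I-\ket{\psi_0}\bra{\psi_0}$ and $O_\text{ex}=\Pi_\text{ex}(O-O_{00})\Pi_\text{ex}$, and define the regulated susceptibility
\begin{equation}
\chi_O(z)=2\braket{\psi_0|O\Pi_\text{ex}(K+z)^{-1}\Pi_\text{ex}O|\psi_0},\qquad\chi_O=\chi_O(0).
\end{equation}
For a non-degenerate gapped ground state, the main result of Ref.~\cite{Manchanda} is
\begin{equation}\label{eq:old}
\sqrt{2\epsilon\chi_O}\sqrt{1-\epsilon/\bar\Delta_O}\ \leq\ \delta_O(\epsilon)\ \leq\ \sqrt{2\epsilon\chi_O(\epsilon)}+\epsilon\bigl\|K^{-\frac12}O_\text{ex}K^{-\frac12}\bigr\|.
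\end{equation}
Here $\bar\Delta_O$ is a weighted mean of the excitation energies, and the lower bound requires $\epsilon\leq\bar\Delta_O/2$. The terms on the right are called the coherence and population terms. They may be capped at the ground-state standard deviation of $O$ and at $\|O_\text{ex}\|$, respectively.

Even with the caps, these bounds can be arbitrarily far from the radius. For $H=\mathrm{diag}(0,\epsilon^2,1)$ and $O=\mathrm{diag}(0,\epsilon,1)$ with $\epsilon<1$, they give only $0\leq\delta_O\leq1$, whereas $\epsilon\leq\delta_O\leq2\epsilon$. The remedy is to regulate both terms and to optimise the regulator.

\begin{theorem}\label{thm:general}
Define
\begin{align}
\gamma_O(\epsilon)&=\inf_{z>0}\,(\epsilon+z)\sqrt{\frac{\chi_O(z)}{2z}},\\
\pi_O(\epsilon)&=\max_\pm\,\inf_{z>0}\,(\epsilon+z)\,\sup\operatorname{spec}\bigl[\pm(K+z)^{-\frac12}O_\mathrm{ex}(K+z)^{-\frac12}\bigr].
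\end{align}
For every $\epsilon>0$, with no assumption on the gap or the degeneracy,
\begin{equation}\label{eq:general}
\max(\gamma_O,\pi_O)\leq\delta_O\leq\gamma_O+\pi_O.
\end{equation}
Each end is attained for any prescribed values of $\gamma_O$ and $\pi_O$. The choice $z=\epsilon$ overestimates each infimum by at most a factor of two.
\end{theorem}

The proof is in Appendix~\ref{app:general}. It rests on the convex duality used for energy-constrained norms~\cite{Shirokov,vanLuijk}. The choices $z=\epsilon$ and $z\to\infty$ in $\gamma_O$ give the earlier coherence term and its cap. The choices $z\to0$ and $z\to\infty$ in $\pi_O$ give the earlier population term and its cap. Moreover, $\gamma_O$ is the exact radius of an observable with the same ground-to-excited matrix elements as $O$. It is therefore the best lower bound that these elements and the spectrum can supply. Thus~\eqref{eq:general} contains both sides of~\eqref{eq:old}.

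For a many-body system, the remaining question is the size of $\pi_O$, which involves the whole excited spectrum. A gap does not control it. The chain $H=-\sum_jZ_jZ_{j+1}-Z_1$ has gap $2$ and its magnetisation has zero susceptibility, yet reversing every spin costs only $\epsilon=2$. Any size-independent version of the square-root law needs further structure.

We find that structure in the transverse-field Ising ferromagnet on a set $\Lambda$ of $N$ sites,
\begin{equation}\label{eq:ising}
H=-\sum_{\{x,y\}}J_{xy}Z_xZ_y-\sum_xg_xZ_x-\sum_xh_xX_x,\qquad J_{xy}\geq0,\quad h_x>0.
\end{equation}
The graph is arbitrary, and the longitudinal fields $g_x$ may have either sign. Set
\begin{equation}
R=1+2\max_x\frac{|g_x|+\sum_yJ_{xy}}{h_x},\qquad M_a=\sum_xa_xZ_x\quad(a_x\geq0),\qquad M=\sum_xZ_x.
\end{equation}
It is convenient to let two states share the energy budget, and to define the spread
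\begin{equation}
w_O(\epsilon)=\max\{\,\Tr[O(\rho-\rho')]:\ \Tr[K(\rho+\rho')]\leq\epsilon\,\}.
\end{equation}
This is a seminorm in $O$, and $\delta_O\leq w_O\leq2\delta_O$.

\begin{theorem}\label{thm:compare}
Let $H$ be of the form~\eqref{eq:ising}. Let $O=\sum_SO_S$, where each $O_S$ is any Hermitian operator on a set $S$ of at most $k$ spins, and let $a_x\geq\sum_{S\ni x}\|O_S\|$. Then for every $\epsilon>0$,
\begin{equation}\label{eq:compare}
w_O(\epsilon)\leq C_k\,w_{M_a}(\epsilon),\qquad C_k=(2k+3)\,2^{k/2}R^{2k+2}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:compare}. For observables diagonal in the $Z$ basis, a comparison of this kind follows quickly from the FKG inequality, in the spirit of Newman's covariance bounds~\cite{Newman}. The work lies in the off-diagonal terms. We replace each $O_S$ by its ground-state average conditioned on the spins outside $S$. This average can be highly non-local at criticality, but its variation is controlled by the conditional magnetisation of $S$. The error of the replacement is also controlled by the spread of $M_a$.

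Choosing each $O_S$ optimally turns the theorem into a bound on reduced density matrices. If $\Tr(K\rho)\leq\epsilon$ and $b_S\geq0$, then $\sum_Sb_S\|\rho_S-\rho_{0,S}\|_1\leq C_kw_{M_a}(\epsilon)$, where $\rho_0$ is the ground state and $a_x=\sum_{S\ni x}b_S$. The magnetisation itself needs no population term, which gives the following.

\begin{corollary}\label{cor:chi}
Let $\chi_a^0$ be the susceptibility of $M_a$ with all $g_x$ set to zero. For any longitudinal fields and every $\epsilon>0$,
\begin{equation}
\delta_{M_a}(\epsilon)\leq\sqrt{2\epsilon\chi_a^0},\qquad\delta_O(\epsilon)\leq2C_k\sqrt{\epsilon\chi_a^0}.
\end{equation}
\end{corollary}

One zero-field susceptibility therefore certifies all these observables at once. We now recover the exact coefficient for each of them. On $\mathbb Z^d$, with nearest-neighbour coupling $J$ and uniform transverse field $h$, let $h_c$ be the critical field of the model with $g=0$.

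\begin{theorem}\label{thm:uniform}
Let $\Lambda$ be any finite subset of $\mathbb Z^d$, with $h>h_c$ and $|g_x|\leq g$. Let $O=\sum_SO_S$, where $S$ runs over the sets of diameter at most $\ell_0$ and the $O_S$ are Hermitian with $\|O_S\|\leq1$. There is a constant $C=C(d,J,h,g,\ell_0)$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:uniform}
\bigl|\delta_O(\epsilon)^2-2\epsilon\chi_O\bigr|\leq C\epsilon\sqrt{\epsilon N}.
\end{equation}
In particular, if $\chi_O\geq cN$ for some $c>0$, then uniformly in $\Lambda$,
\begin{equation}\label{eq:law}
\delta_O(\epsilon)=\sqrt{2\epsilon\chi_O}\,\Bigl[1+\mathcal O\bigl(\sqrt{\epsilon/N}\bigr)\Bigr].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. Equation~\eqref{eq:law} is the law of Ref.~\cite{Manchanda} with the energy error replaced by the error per site. To reach it, we separate coherence from population site by site, instead of once for the whole wavefunction. The states that saturate the law exponentiate the linear response, and they need not have any appreciable overlap with $\ket{\psi_0}$. Flipping one sublattice shows that the theorem also covers the antiferromagnet in a uniform longitudinal field, for $h>h_c$.

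\section{Analytical studies}

We now set $g=0$ and lower $h$ to the critical point, where the gap closes. Table~\ref{tab:regimes} collects the results. We call a $k$-body observable extensive if its weights $a_x$ are bounded independently of $\Lambda$.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Regime & $\delta_M/N$ at small $e$ & $\delta_O/N$ for extensive $k$-body $O$\\
\midrule
$h>h_c$, any $d$ & $\sqrt{2e\chi_M/N}\,[1+\mathcal O(\sqrt e)]$ & $\mathcal O(e^{1/2})$\\
$h=h_c$, $d=1$ & of order $e^{1/16}$ & $\mathcal O(e^{1/16})$\\
$h=h_c$, any $d$ & tends to zero & tends to zero\\
$h<h_c$, any $d$ & bounded away from zero & need not tend to zero\\
\bottomrule
\end{tabular}
\caption{Certification in large systems at a fixed energy error per site, $e=\epsilon/N$.}
\label{tab:regimes}
\end{table}

\emph{Any dimension.} The spontaneous magnetisation is positive for $h<h_c$ and zero for $h\geq h_c$. The critical case is proved in Ref.~\cite{BG} for $d=1$ and in Ref.~\cite{Bjornberg} for $d\geq2$. Theorem~\ref{thm:compare} converts this fact about one observable into a criterion for all of them.

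\begin{corollary}\label{cor:phase}
On $\mathbb Z^d$ with $g=0$, the limit $\lim_{e\to0}\sup_\Lambda N^{-1}\delta_O(eN)$ vanishes for every extensive $k$-body observable if and only if $h\geq h_c$.
\end{corollary}

\emph{The critical chain.} In one dimension we can find the rate for every length and every resolution. We write $\asymp$ for equality up to positive absolute constants.

\begin{theorem}\label{thm:chain}
For the open chain of $L$ sites with $h=J=1$ and $g=0$, and for every $\epsilon>0$,
\begin{equation}\label{eq:chain}
\frac{\delta_M(\epsilon)}L\asymp\min\Bigl\{\epsilon^{1/2}L^{3/8},\ (\epsilon/L)^{1/16},\ 1\Bigr\}.
\end{equation}
Every single spin satisfies $\delta_{Z_j}(\epsilon)\leq C\epsilon^{1/8}$. For $j=\lceil L/2\rceil$ and $1/L\leq\epsilon\leq1$, one has $\delta_{Z_j}(\epsilon)\asymp\epsilon^{1/8}$.
\end{theorem}

The proof is in Appendix~\ref{app:chain}. The exponents are those expected from the scaling dimension $1/8$ of the spin. Our upper bound adapts the argument by which Camia, Garban and Newman established the magnetisation exponent of the classical planar model~\cite{CGN}.

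The first branch of~\eqref{eq:chain} is the square-root law, which ends at $\epsilon\asymp\Delta\asymp1/L$. Beyond that point the radius grows much more slowly. By Theorem~\ref{thm:compare}, the right-hand side of~\eqref{eq:chain} bounds the error per site of every extensive $k$-body observable, up to a constant. Likewise, the reduced state of any $k$ spins is within $\mathcal O(\epsilon^{1/8})$ of its ground-state value, however long the chain.

\section{Discussion}

Reference~\cite{Manchanda} proposes the accuracy target $\epsilon\lesssim\delta_*^2/(2\chi_O)$ for a tolerance $\delta_*$. For an extensive observable and a fixed tolerance per site, this target is itself extensive, and so lies outside the range of the lower bound in~\eqref{eq:old}. Theorem~\ref{thm:uniform} shows that it is nevertheless correct in the Ising paramagnet, including its coefficient.

The same work argues, with a caveat about vanishing matrix elements, that a gap closing as $L^{-z}$ forces $\epsilon\lesssim L^{-z}$. This is the right requirement for the fidelity. For few-body observables of the Ising ferromagnet it is much stronger than necessary. On the critical chain, $\epsilon=o(1)$ certifies each local observable and $\epsilon=o(L)$ certifies their spatial averages. Criticality instead shows up in the exponent. On a long chain, the accuracy that is necessary and sufficient to certify the magnetisation per site to within $\delta_*$ is
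\begin{equation}
\epsilon/L\asymp\delta_*^{16}.
\end{equation}

Theorem~\ref{thm:general} is general, but the many-body results use ferromagnetism, and we make no corresponding claim for frustrated or fermionic systems. The constant $C_k$ grows exponentially with $k$, the constant in Theorem~\ref{thm:uniform} is not uniform as $h\downarrow h_c$, and we give no critical rate for $d\geq2$. Finally, applying any of these bounds requires a bound on $\epsilon$, which a relaxation such as that of Ref.~\cite{Wang} can supply.

\appendix

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Let $V$ be bounded and Hermitian with $V_{00}=0$, and let $\delta_V^+(\epsilon)=\sup\{\Tr(V\rho):\Tr(K\rho)\leq\epsilon\}$. This function is non-negative, non-decreasing and concave. At $\epsilon>0$ it therefore has a supporting line $\epsilon'\mapsto t\epsilon'+s$ with $t,s\geq0$, which gives $V\leq tK+s$. Conversely, any such operator inequality gives $\delta_V^+(\epsilon)\leq t\epsilon+s$. Increasing $t$ and $s$ slightly if either vanishes, and putting $z=s/t$, we obtain
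\begin{equation}\label{eq:dual1}
\delta_V^+(\epsilon)=\inf_{z>0}(\epsilon+z)\,t_V(z),\qquad t_V(z)=\sup\operatorname{spec}\bigl[(K+z)^{-\frac12}V(K+z)^{-\frac12}\bigr]\geq0.
\end{equation}
Since $\epsilon(K+z)\leq(\epsilon+z)(K+\epsilon)$, we have $\epsilon\,t_V(\epsilon)\leq(\epsilon+z)t_V(z)$ for all $z$. Hence $z=\epsilon$ is optimal to within a factor of two.

Write $O-O_{00}=V_c+O_\text{ex}$, where $V_c=\Pi_\text{ex}O\ket{\psi_0}\bra{\psi_0}+\text{h.c.}$ The operator $(K+z)^{-1/2}V_c(K+z)^{-1/2}$ has rank at most two and extreme eigenvalues $\pm\sqrt{\chi_O(z)/2z}$. By~\eqref{eq:dual1}, $\delta_{V_c}=\gamma_O$ and $\delta_{O_\text{ex}}=\pi_O$. The radius is a seminorm, which proves the upper bound.

The reflection $\mathbb I-2\Pi_\text{ex}$ commutes with $K$, reverses $V_c$ and fixes $O_\text{ex}$. Thus $O_\text{ex}-V_c$ has the same radius as $O_\text{ex}+V_c$. Their half-sum and half-difference give the lower bound.

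For sharpness, a two-level system with $O_{00}=0$, $O_{01}=b$, $O_{11}=v$ and $\epsilon=\Delta/2$ has $\gamma_O=|b|$, $\pi_O=|v|/2$ and $\delta_O=|b|+|v|/2$. A three-level system with $O=b(\ket0\bra1+\ket1\bra0)+v\ket2\bra2$ and $\epsilon\geq\|K\|$ has $\gamma_O=|b|$, $\pi_O=|v|$ and $\delta_O=\max(|b|,|v|)$.\hfill$\square$

\section{Properties of the ferromagnet}\label{app:tools}

We identify diagonal operators with functions of $\sigma\in\{\pm1\}^\Lambda$, write $\sigma^x$ for $\sigma$ with spin $x$ flipped, and set $\partial_xF(\sigma)=\frac12[F(\sigma)-F(\sigma^x)]$. A function is increasing if it is non-decreasing in every spin. Let $U$ be the diagonal part of $H$ and let $E(\cdot)$ denote the lowest eigenvalue. By the Perron--Frobenius theorem, $\psi_0$ is unique and strictly positive. Put $\mu(\sigma)=\psi_0(\sigma)^2$.

\emph{Correlation inequalities.} The Trotter approximation $\Tr(e^{\tau\sum_xh_xX_x}e^{-\tau U})^n$, with $\tau=\beta/n$, is the partition function of a classical pair ferromagnet on $n$ time slices $\sigma^{(0)},\dots,\sigma^{(n-1)}$. Let $n\to\infty$ and then $\beta\to\infty$. The law of one slice tends to $\mu$, and for diagonal $F$,
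\begin{align}
\beta^{-1}\log\bigl\langle e^{\tau\sum_iF(\sigma^{(i)})}\bigr\rangle&\to E_0-E(H-F),\label{eq:pressure}\\
\bigl\langle F(\sigma^{(\lfloor t/\tau\rfloor)})\bigm|\sigma^{(0)}=\sigma\bigr\rangle&\to F^t(\sigma)\equiv\frac{(e^{-tK}F\psi_0)(\sigma)}{\psi_0(\sigma)}.\label{eq:semigroup}
\end{align}
We use three published results for finite classical pair ferromagnets, all of which pass to these limits.

\begin{enumerate}
\item \emph{FKG}~\cite{FKG}. In any fields, increasing functions are positively correlated. If some pinned spins are raised, the old and new laws can be coupled so that no spin decreases.
\item \emph{Griffiths}~\cite{Griffiths}. In non-negative fields, expectations of products of spins are non-negative, and non-decreasing in every coupling and field. In particular, they do not decrease when sites are added or pinned to $+1$.
\item \emph{Ding--Song--Sun (DSS)}~\cite[Theorem 1.1 and Corollary 1.3]{DSS}. Let $\langle\cdot\rangle_0$ refer to the model with no fields and no pinning. In any fields and with any spins pinned, reversing one pinned spin $u$ changes $\langle\sigma_v\rangle$ by at most $2\langle\sigma_u\sigma_v\rangle_0$. Also, $\Cov(\sigma_u,\sigma_v)\leq\langle\sigma_u\sigma_v\rangle_0$ for any two sites.
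\end{enumerate}

Summing the last inequality shows that the susceptibility of $M_a$, in any longitudinal field, is at most $\chi_a^0$. FKG and DSS were applied to conditioned quantum Ising ground states by Aizenman and Warzel~\cite{AW}, in a study of entanglement.

\emph{Amplitude ratios.} Let $r_x(\sigma)=\psi_0(\sigma^x)/\psi_0(\sigma)$. The eigenvalue equation reads $U-E_0=\sum_xh_xr_x$. We apply a standard maximum principle. Take $\sigma$ that maximises $r_x$. For $y\neq x$ we have $r_y(\sigma^x)=r_y(\sigma)r_x(\sigma^y)/r_x(\sigma)\leq r_y(\sigma)$. Subtracting the equations at $\sigma$ and $\sigma^x$ gives
\[
h_x\bigl[r_x(\sigma)-r_x(\sigma)^{-1}\bigr]\leq U(\sigma)-U(\sigma^x)\leq(R-1)h_x.
\]
Since $r_x(\sigma)r_x(\sigma^x)=1$, it follows that $R^{-1}\leq r_x\leq R$ everywhere. Consequently, under $\mu$ conditioned on any set of other spins,
\begin{equation}\label{eq:var}
\Var\sigma_x\geq4R^2/(1+R^2)^2\geq R^{-2}.
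\end{equation}

\emph{Local projectors.} For $A\subseteq\Lambda$, let $P_A$ project onto the vectors $f\psi_0$ with $f$ independent of the spins in $A$, and let $Q_x=\mathbb I-P_{\{x\}}$. For any $f$, the quantity $\braket{f\psi_0|\mathbb I-P_A|f\psi_0}$ is the $\mu$-average of the variance of $f$ conditioned on the spins outside $A$.

The eigenvalue equation gives $K=\sum_xK_x$, with $K_x=h_x(r_x-X_x)$. With the other spins fixed, $r_x-X_x$ is a $2\times2$ matrix that annihilates $\psi_0$ and has trace $r_x+r_x^{-1}\geq2$. Therefore
\begin{equation}\label{eq:KQ}
K_x\psi_0=0,\qquad K_x\geq2h_xQ_x.
\end{equation}
Note that $K_x$ commutes with every diagonal operator independent of $\sigma_x$. We also have
\begin{equation}\label{eq:poincare}
\mathbb I-P_A\leq R^{2|A|}\sum_{x\in A}Q_x.
\end{equation}
To see this, fix the spins outside $A$. For the uniform measure on $\{\pm1\}^A$, the corresponding variance inequality holds with constant one, by the Efron--Stein inequality. Every term in it is a minimum of mean squares over a fixed class of functions. Changing the measure therefore costs at most the ratio of its largest and smallest weights, which is at most $R^{2|A|}$.

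\section{Proof of Theorem~\ref{thm:compare} and its corollaries}\label{app:compare}

\emph{Diagonal observables.} Lagrange duality, as in Appendix~\ref{app:general}, gives
\begin{equation}\label{eq:dual2}
w_O(\epsilon)=\inf_{\lambda>0}\frac{\epsilon+\Phi(\lambda O)}\lambda,\qquad\Phi(O)=2E_0-E(H-O)-E(H+O).
\end{equation}
Let $A$ and $B$ be increasing, and let $\hat A$ and $\hat B$ be their time sums as in~\eqref{eq:pressure}. FKG gives
\[
\langle e^{\pm(\hat A-\hat B)}\rangle\leq\langle e^{\pm\hat A}\rangle\langle e^{\mp\hat B}\rangle,\qquad
\langle e^{\pm\hat A}\rangle\langle e^{\pm\hat B}\rangle\leq\langle e^{\pm(\hat A+\hat B)}\rangle.
\]
Hence $\Phi(A-B)\leq\Phi(A)+\Phi(B)\leq\Phi(A+B)$. Together with~\eqref{eq:dual2}, this yields
\begin{align}
w_F(\epsilon)&\leq w_G(\epsilon)&&\text{if $G+F$ and $G-F$ are increasing},\label{eq:dom}\\
\sum_iw_{A_i}(\epsilon_i)&\leq w_{\sum_iA_i}\Bigl(\sum_i\epsilon_i\Bigr)&&\text{if every $A_i$ is increasing}.\label{eq:super}
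\end{align}
For the first, take $A=(G+F)/2$ and $B=(G-F)/2$. In particular, $w_F\leq w_{M_a}$ whenever $\|\partial_xF\|\leq a_x$ for all $x$. Thus $w_{M_a}$ is monotone in $a$, and we may assume $a_x=\sum_{S\ni x}\|O_S\|$.

\emph{A lower bound on the spread of $M_a$.} Let $s^2=\Var_\mu\sigma_x$ and $u=s^{-1}\Pi_\text{ex}Z_x\psi_0$. Since $Z_xKZ_x=K+2h_xX_x$, we have $\braket{u|K|u}\leq2h_x/s^2$. Given $q\in[0,2]$, put $p=s^2q/4\leq\frac12$. The two states $\sqrt{1-p}\,\psi_0\pm\sqrt p\,u$ have total energy error at most $h_xq$. By~\eqref{eq:var}, their values of $Z_x$ differ by $4s\sqrt{p(1-p)}\geq R^{-2}\sqrt{2q}$.

Now let $\Tr[K(\rho+\rho')]\leq\epsilon$ and set $q_x=\Tr[Q_x(\rho+\rho')]$. By~\eqref{eq:KQ}, $\sum_xh_xq_x\leq\epsilon$. Applying~\eqref{eq:super} to the functions $a_xZ_x$ gives
\begin{equation}\label{eq:eta}
\sum_xa_x\Bigl[\sqrt{\Tr Q_x\rho}+\sqrt{\Tr Q_x\rho'}\Bigr]\leq\sum_xa_x\sqrt{2q_x}\leq R^2w_{M_a}(\epsilon).
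\end{equation}

\emph{Conditional averages.} For a configuration $\eta$ outside $S$, let $p_\eta$ be the conditional law of the spins in $S$ under $\mu$, and let $\xi_\eta=\sqrt{p_\eta}$. Then $P_S=\sum_\eta\ket{\xi_\eta}\bra{\xi_\eta}\otimes\ket\eta\bra\eta$. Define the diagonal operators
\[
F_S(\eta)=\braket{\xi_\eta|O_S|\xi_\eta},\qquad G_S(\eta)=\|O_S\|\sum_{x\in S}\braket{\xi_\eta|Z_x|\xi_\eta},
\]
and their sums $F=\sum_SF_S$ and $G=\sum_SG_S$.

Measuring the spins outside $S$ in the $Z$ basis does not change the expectations of $O_S$, $F_S$ or $P_S$. Apply the Fuchs--van de Graaf inequality to each outcome, average using the concavity of the square root, and then use~\eqref{eq:poincare}. This gives
\[
|\Tr[(O_S-F_S)\rho]|\leq2\|O_S\|\sqrt{\Tr[(\mathbb I-P_S)\rho]}\leq2R^k\|O_S\|\sum_{x\in S}\sqrt{\Tr Q_x\rho}.
\]
We sum over $S$ and use~\eqref{eq:eta}. The same argument applies to $M_a$, written as the sum of the terms $\|O_S\|\sum_{x\in S}Z_x$, which have norm at most $k\|O_S\|$. Thus
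\begin{equation}\label{eq:replace}
w_{O-F}\leq2R^{k+2}w_{M_a},\qquad w_{M_a-G}\leq2kR^{k+2}w_{M_a}.
\end{equation}

\emph{Comparison of $F$ and $G$.} Every weight of $p_\eta$ is at least $b_k^{-2}$, where $b_k=2^{k/2}R^k$. For $\eta\leq\eta'$,
\[
|F_S(\eta')-F_S(\eta)|\leq2\|O_S\|\,\|\xi_{\eta'}-\xi_\eta\|\leq b_k\|O_S\|\,\|p_{\eta'}-p_\eta\|_1\leq b_k\bigl[G_S(\eta')-G_S(\eta)\bigr].
\]
The last step uses the ordered coupling of $p_\eta$ and $p_{\eta'}$, under which twice the probability of disagreement at $x$ equals the difference of the means of $\sigma_x$. So $b_kG\pm F$ are increasing, and $w_F\leq b_kw_G$ by~\eqref{eq:dom}. Combining this with~\eqref{eq:replace},
\[
w_O\leq w_{O-F}+b_k\bigl(w_{M_a}+w_{M_a-G}\bigr)\leq\bigl[2R^{k+2}+b_k(1+2kR^{k+2})\bigr]w_{M_a}\leq C_kw_{M_a}.
\]
This proves the theorem.

\emph{Corollary~\ref{cor:chi}.} The function $f(\lambda)=E_0-E(H-\lambda M_a)-\lambda(M_a)_{00}$ has $f(0)=f'(0)=0$, and $f''\leq\chi_a^0$ by DSS. Hence $f(\lambda)\leq\chi_a^0\lambda^2/2$ for all real $\lambda$. The variational principle gives $\delta_{M_a}\leq\inf_{\lambda>0}(\epsilon/\lambda+\chi_a^0\lambda/2)=\sqrt{2\epsilon\chi_a^0}$. Similarly,~\eqref{eq:dual2} gives $w_{M_a}\leq2\sqrt{\epsilon\chi_a^0}$, and~\eqref{eq:compare} completes the proof.

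\emph{Corollary~\ref{cor:phase}.} Let $g=0$ and let $\langle\cdot\rangle_\lambda$ denote the ground state of $H-\lambda M_a$. Spin-flip symmetry and the variational principle give
\begin{equation}\label{eq:field}
\delta_{M_a}(\epsilon)\leq\epsilon/\lambda+\langle M_a\rangle_\lambda\qquad(\lambda>0).
\end{equation}
By Griffiths, $\langle M\rangle_\lambda\leq Nm(\lambda)$, where $m$ is the infinite-volume magnetisation. For $h\geq h_c$ we have $m(0^+)=0$, so $N^{-1}\delta_M(eN)\leq\sqrt e+m(\sqrt e)\to0$. Theorem~\ref{thm:compare} transfers this to $O$.

For $h<h_c$, the ground state of $H-eM$ has energy error at most $eN$. Its magnetisation per site is at least $[E_0-E(H-eM)]/(eN)$. Along growing boxes, this tends to $e^{-1}\int_0^em(\lambda)\,d\lambda\geq m(0^+)>0$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

The constants $C,c>0$ depend only on $d,J,h,g,\ell_0$ and may change from line to line. Let $\Gamma_t(x,y)=\braket{\psi_0|Z_xe^{-tK}Z_y|\psi_0}$, evaluated in the model with $g=0$. For $h>h_c$, the infinite-volume two-point function decays exponentially in space and imaginary time~\cite[Theorem 1.1]{BG}. By Griffiths, for every $\Lambda$,
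\begin{equation}\label{eq:decay}
\Gamma_t(x,y)\leq Ce^{-c(|x-y|+t)}.
\end{equation}
In particular, the zero-field susceptibility of $M$ is at most $CN$.

\emph{Locality of the response.} As in the theory of transport--information inequalities~\cite{GLWY,GGW}, we solve a Poisson equation. Define complex diagonal operators
\[
f_S=\frac{[O_S-(O_S)_{00}]\psi_0}{\psi_0},\qquad\varphi_S=\int_0^\infty f_S^t\,dt,
\]
with $f_S^t$ as in~\eqref{eq:semigroup}. The integral converges in any finite system, and $K\varphi_S\psi_0=[O_S-(O_S)_{00}]\psi_0$.

Let $u_x$ be the mean of $\sigma_x$ under $\mu$ given all other spins. Applying DSS with those spins pinned in one slice gives $\|\partial_yu_x\|\leq\Gamma_0(x,y)$. We have $r_x^2=(1-\sigma_xu_x)/(1+\sigma_xu_x)$ and $|u_x|\leq(R^2-1)/(R^2+1)$, so $\|\partial_yr_x\|\leq Ce^{-c|x-y|}$. The function $f_S$ is a sum of boundedly many products of ratios $r_x$ with $x\in S$, evaluated with some spins of $S$ flipped. The coefficients are bounded and depend only on the spins in $S$. Therefore $\|\partial_yf_S\|\leq Ce^{-c\dist(y,S)}$.

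Next, use the ordered coupling in~\eqref{eq:semigroup} for two initial slices that differ only at $x$. By DSS, the configurations disagree at site $y$ and time $t$ with probability at most $\Gamma_t(x,y)$. Hence $\|\partial_xf_S^t\|\leq\sum_y\Gamma_t(x,y)\|\partial_yf_S\|$, and integration using~\eqref{eq:decay} gives
\begin{equation}\label{eq:phi}
\|\partial_x\varphi_S\|\leq Ce^{-c\dist(x,S)}.
\end{equation}
Put $\varphi=\sum_S\varphi_S$ and $D_x=\partial_x\varphi$. The maps $\partial_x$ are commuting contractions, so $\|\partial_y\partial_x\varphi_S\|\leq\min(\|\partial_x\varphi_S\|,\|\partial_y\varphi_S\|)$. Summing over $S$,
\begin{equation}\label{eq:D}
\|D_x\|\leq C,\qquad\|\partial_yD_x\|\leq Ce^{-c|x-y|}.
\end{equation}

We now define local coherence and population operators,
\[
T_{S,x}=K_x\,(\partial_x\varphi_S)+\text{h.c.},\qquad B_S=O_S-(O_S)_{00}-\sum_xT_{S,x}.
\]
Because $\varphi_S-\partial_x\varphi_S$ is independent of $\sigma_x$, we have $T_{S,x}\psi_0=K_x\varphi_S\psi_0$, and so $B_S\psi_0=0$. Altogether,
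\begin{equation}\label{eq:split}
O-O_{00}=T+B,\qquad T=\sum_x(K_xD_x+D_x^\dagger K_x),\qquad B=\sum_SB_S.
\end{equation}

\emph{Population.} We claim that
\begin{equation}\label{eq:pop}
-CK\leq B\leq CK.
\end{equation}
We first improve~\eqref{eq:poincare} to a polynomial constant, by the spectral-independence argument of Refs.~\cite{ALO,CE}. Condition $\mu$ on all but $m$ spins. By FKG and DSS, the covariance matrix of those spins has entries in $[0,\Gamma_0(x,y)]$, so its norm is at most $C$. Thus $\sum_x|\Cov(f,\sigma_x)|^2\leq C\Var f$ for every $f$. Revealing $\sigma_x$ lowers the expected variance of $f$ by $|\Cov(f,\sigma_x)|^2/\Var\sigma_x$. By~\eqref{eq:var}, some choice of $x$ retains at least a fraction $1-b/m$ of the variance, where $b\geq1$ is a constant.

Start with the spins of a set $A$, reveal them in this way until at most $\lceil2b\rceil$ remain, and apply the conditional form of~\eqref{eq:poincare} to the remainder. Since $\prod_{m=\lceil2b\rceil+1}^{|A|}(1-b/m)^{-1}\leq|A|^{2b}$,
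\begin{equation}\label{eq:poly}
\mathbb I-P_A\leq C|A|^{2b}\sum_{x\in A}Q_x.
\end{equation}

Fix $S$, and let $A_n$ be the set of sites within distance $n\geq0$ of it. If $f$ is independent of the spins in $A_n$, it commutes with $O_S$ and with $T_{S,x}$ for $x\in A_n$. Hence
\[
B_Sf\psi_0=[B_S,f]\psi_0=-\sum_{x\notin A_n}[T_{S,x},f]\psi_0.
\]
Here $\|T_{S,x}\|\leq C\|\partial_x\varphi_S\|$, and $T_{S,x}\psi_0=2hr_x(\partial_x\varphi_S)\psi_0$ pointwise. Each term therefore has norm at most $C\|\partial_x\varphi_S\|\,\|f\psi_0\|$. By~\eqref{eq:phi}, $\|B_SP_{A_n}\|\leq Ce^{-cn}$, and also $\|B_S\|\leq C$.

We now telescope, as in proofs of gap stability~\cite{MZ}. The orthogonal projectors $\Pi_0=\mathbb I-P_{A_0}$ and $\Pi_n=P_{A_{n-1}}-P_{A_n}$ sum to $\Pi_\text{ex}$. Since $B_S$ is Hermitian and annihilates $\psi_0$, we have $B_S=\sum_{n,n'}\Pi_nB_S\Pi_{n'}$, with $\|\Pi_nB_S\Pi_{n'}\|\leq Ce^{-c(n+n')}$. The Cauchy--Schwarz inequality and~\eqref{eq:poly} give
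\[
\pm B_S\leq C\sum_ne^{-cn}(\mathbb I-P_{A_n})\leq C\sum_xe^{-c\dist(x,S)}Q_x.
\]
Summing over $S$ and using~\eqref{eq:KQ} proves~\eqref{eq:pop}.

\emph{Coherence.} Let $W=\sum_xD_x^\dagger K_xD_x$, so that $\|W\|\leq CN$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\Tr T\rho|^2\leq4\Tr(K\rho)\Tr(W\rho).
\end{equation}
Since $K_x(\varphi-D_x)\psi_0=0$, we have $W_{00}=\braket{\varphi\psi_0|K|\varphi\psi_0}=\chi_O/2$. In particular $\chi_O\leq CN$. As $\delta_O\leq CN$ as well,~\eqref{eq:uniform} is immediate for $\epsilon>N$. Assume from now on that $\epsilon\leq N$, and write $s=\sqrt{\epsilon N}\geq\epsilon$.

Because $D_x$ anticommutes with $X_x$, we have $D_x^\dagger K_xD_x=|D_x|^2(2hr_x-K_x)$. The diagonal operator $W'=2h\sum_x|D_x|^2r_x$ thus satisfies $0\leq W'-W\leq CK$. By~\eqref{eq:D} and the bound on $\partial_yr_x$, it also satisfies $\|\partial_yW'\|\leq C$. Equation~\eqref{eq:dom} and Corollary~\ref{cor:chi} give $\delta_{W'}(\epsilon)\leq Cs$. Hence, for a constant $C_0$,
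\begin{equation}\label{eq:W}
|\Tr(W\rho)-\chi_O/2|\leq C_0s\qquad\text{whenever }\Tr(K\rho)\leq\epsilon.
\end{equation}
Equations~\eqref{eq:split}, \eqref{eq:pop}, \eqref{eq:CS} and~\eqref{eq:W} give $\delta_O\leq\sqrt{2\epsilon\chi_O+4C_0\epsilon s}+C\epsilon$. The square root is at most $Cs$, so $\delta_O^2\leq2\epsilon\chi_O+C\epsilon s$.

\emph{Saturation.} Consider the normalised states $\psi_t\propto e^{t\varphi}\psi_0$ for $0\leq t\leq t_0$, where $t_0$ is a small constant. The function
\[
[1-\tanh(tD_x)]\,e^{t\varphi}=e^{t(\varphi-D_x)}/\cosh(tD_x)
\]
is independent of $\sigma_x$, so $K_x$ annihilates $[1-\tanh(tD_x)]\psi_t$. It follows that
\[
K_x^{1/2}\psi_t=\frac{\tanh(tD_x)}{D_x}\,K_x^{1/2}D_x\psi_t.
\]
The prefactor is an even analytic function of $D_x$, so it commutes with $K_x$. It equals $t+\mathcal O(t^3)$ in norm. Therefore, in the state $\psi_t$,
\begin{equation}\label{eq:trial}
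\langle K\rangle=t^2\langle W\rangle[1+\mathcal O(t^2)],\qquad\langle T\rangle=2t\langle W\rangle[1+\mathcal O(t^2)],
\end{equation}
with constants independent of $N$. Choose $t_0$ so that both brackets lie in $[\frac12,2]$.

Let $C_1=\max(4C_0,16/t_0^2)$. If $\chi_O\leq C_1s$, the required lower bound is trivial. Otherwise,~\eqref{eq:W} and~\eqref{eq:trial} give $\langle K\rangle\geq t^2\chi_O/8$ for as long as $\langle K\rangle\leq\epsilon$. Since $t_0^2\chi_O/8>\epsilon$, continuity provides a $t\leq t_0$ with $\langle K\rangle=\epsilon$ and $t^2\leq8\epsilon/\chi_O$. For this state,
\[
\langle T\rangle^2=4\epsilon\langle W\rangle[1+\mathcal O(t^2)]\geq2\epsilon\chi_O-C\epsilon s.
\]
Finally, $\delta_O\geq|\langle T\rangle|-C\epsilon$ by~\eqref{eq:pop}, and $|\langle T\rangle|\leq Cs$ by~\eqref{eq:CS}. Hence $\delta_O^2\geq2\epsilon\chi_O-C\epsilon s$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:chain}}\label{app:chain}

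All constants in this appendix are absolute. The free-fermion solution~\cite{Pfeuty} and the determinant representations and scaling forms of the profiles~\cite{IR} are standard. We derive the uniform finite-size estimates that we need.

\emph{Free fermions.} Let $c_{2j-1}=X_1\cdots X_{j-1}Z_j$ and $c_{2j}=X_1\cdots X_{j-1}Y_j$, so that $H=-i\sum_{m=1}^{2L-1}c_mc_{m+1}$. Put $n=2L+1$, $\theta=\pi/(2n)$ and $[p]=\sin p\theta$. For $\kappa=\theta,3\theta,\dots,(2L-1)\theta$, the orthonormal modes
\[
\alpha_\kappa=\frac2{\sqrt n}\sum_{m\text{ odd}}\cos(m\kappa)\,c_m,\qquad\beta_\kappa=\frac2{\sqrt n}\sum_{m\text{ even}}\sin(m\kappa)\,c_m
\]
give $H=-2i\sum_\kappa\sin\kappa\;\alpha_\kappa\beta_\kappa$. Thus $\Delta=4\sin\theta\asymp1/L$, and the first excited state is $\psi_1=\alpha_\theta\psi_0$. Distinct $c_m$ whose indices have the same parity are uncorrelated. For $m$ odd and $m'$ even, summing over $\kappa$ gives
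\[
\langle ic_mc_{m'}\rangle=\frac2n\,\frac{\cos(m\theta)\,[m']}{[m']^2-[m]^2},\qquad\langle\alpha_\theta c_m\rangle=\frac2{\sqrt n}\cos m\theta.
\]
By Wick's theorem, $\langle X_1\cdots X_j\rangle$ is a Cauchy determinant. So is $\braket{\psi_1|Z_j|\psi_0}$, with one node at infinity. Cauchy's formula gives
\[
|\langle X_1\cdots X_j\rangle|=d_{2j},\qquad|\braket{\psi_1|Z_j|\psi_0}|=\sqrt2\,d_{2j-1},\qquad
d_r=\prod_{m\leq r}v_m\prod_{m<m'\leq r}\bigl([m']^2-[m]^2\bigr)^{(-1)^{m+m'}},
\]
where $v_m=\sqrt{2/n}\cos m\theta$ for odd $m$ and $v_m=\sqrt{2/n}\,[m]$ for even $m$.

Let $\omega_r=\prod_{p=1}^{2r-1}[p]^{(-1)^p}$. Using $[r]^2-[m]^2=[r-m][r+m]$, we find
\begin{equation}\label{eq:ratio}
\frac{d_r}{d_{r-1}}=\sqrt{\frac2n}\;\omega_r\times\begin{cases}1,&r\text{ even},\\{}[2r]/2,&r\text{ odd},\end{cases}
\qquad\text{and so}\qquad
\frac{d_{2j+2}\,d_{2j-2}}{d_{2j}^2}=\frac{[4j]^2[4j+2]^2}{[4j-1][4j+1]^2[4j+3]}.
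\end{equation}
Set $y_j=\log d_{2j}+\frac18\log[4j+1]$. Since $d_0=d_{2L}=1$ and $[4L+1]=[1]$, we have $y_0=y_L$. Expand $\log[p]$ about $p=4j+1$ in the second difference of $y_j$. By~\eqref{eq:ratio}, all terms up to third order cancel. The fourth derivative is at most $6\theta^4/[p]^4$ in magnitude, so
\[
|y_{j+1}-2y_j+y_{j-1}|\leq C\min(j,L-j)^{-4}\qquad(0<j<L).
\]
The Dirichlet Green's function of the second difference, with source at $j$, is bounded by $\min(j,L-j)$. Hence $|y_j-y_0|\leq C$, which means
\begin{equation}\label{eq:even}
d_{2j}\asymp\bigl(1+\min(j,L-j)\bigr)^{-1/8}.
\end{equation}
Also, $[2i]^2\geq[2i-1][2i+1]$ implies $\omega_r^2\geq1/([1][2r-1])\geq2n/\pi$. Equations~\eqref{eq:ratio} and~\eqref{eq:even} then give
\begin{equation}\label{eq:odd}
|\braket{\psi_1|Z_j|\psi_0}|\geq cL^{-1/8}[4j-2],\qquad\sum_j|\braket{\psi_1|Z_j|\psi_0}|\geq cL^{7/8}.
\end{equation}

\emph{Pinned chains.} Consider $\ell$ sites whose two outer neighbours are pinned to $+1$. The duality $\tilde X_j=Z_{j-1}Z_j$, $\tilde Z_j\tilde Z_{j+1}=X_j$ maps this system to the even sector of the free chain of $\ell+1$ sites, and it maps $Z_j$ to $\tilde X_1\cdots\tilde X_j$. Its gap is therefore at least $c/\ell$, and by~\eqref{eq:even},
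\begin{equation}\label{eq:plus}
\langle Z_j\rangle^+_\ell\leq C\min(j,\ell+1-j)^{-1/8}.
\end{equation}
Given two sites of a free chain, extend the chain and pin everything outside two separated intervals centred on them. Griffiths and~\eqref{eq:plus} give $\langle Z_iZ_j\rangle\leq C(1+|i-j|)^{-1/4}$. The free chain of length $\ell$ thus has
\begin{equation}\label{eq:chil}
\chi_M\leq2\langle M^2\rangle/\Delta\leq C\ell^{11/4}.
\end{equation}

\emph{Upper bound for $M$.} For $\epsilon\leq1/L$, use Corollary~\ref{cor:chi} and~\eqref{eq:chil}. For $\epsilon\geq L$, use $\|M\|=L$. Otherwise, let $\ell=\lfloor\sqrt{L/\epsilon}\rfloor\in[1,L]$. Extend the chain and pin every $(\ell+1)$th spin, so that it is covered by $\mathcal O(L/\ell)$ pinned blocks. By Griffiths, this does not decrease $\langle M\rangle_\lambda$. Each block has magnetisation at most $C\ell^{7/8}$ at $\lambda=0$, by~\eqref{eq:plus}. Its derivative in $\lambda$ is at most $C\ell^{11/4}$, by DSS and~\eqref{eq:chil}. Hence~\eqref{eq:field} gives
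\[
\delta_M(\epsilon)\leq\epsilon/\lambda+CL\bigl(\ell^{-1/8}+\lambda\ell^{7/4}\bigr).
\]
At $\lambda=\ell^{-15/8}$ this is at most $CL\ell^{-1/8}\leq CL(\epsilon/L)^{1/16}$.

\emph{Lower bound for $M$.} For an observable that is odd under the global spin flip, symmetry and concavity give $w_O(\epsilon)=2\delta_O(\epsilon/2)$. By~\eqref{eq:dom}, $\delta_M$ is then at least the radius of $\sum_js_jZ_j$ for any signs $s_j$. Align the signs with the real matrix elements in~\eqref{eq:odd}, and use $\sqrt{1-p}\,\psi_0+\sqrt p\,\psi_1$ with $p=\min(\frac12,\epsilon/\Delta)$. This gives
\begin{equation}\label{eq:two}
\delta_M^{(L)}(\epsilon)\geq cL^{7/8}\min(1,\epsilon L)^{1/2},
\end{equation}
where the superscript records the length. This settles $\epsilon\leq1/L$.

For $1/L\leq\epsilon\leq L$, take $\ell$ as above and cut out $b=\lfloor L/\ell\rfloor$ free blocks. Griffiths gives $\langle M\rangle_\lambda^{(L)}\geq b\langle M\rangle_\lambda^{(\ell)}$. Integrating in $\lambda$ gives $\Phi^{(L)}(\lambda M)\geq b\,\Phi^{(\ell)}(\lambda M)$. Since $\epsilon\ell/b\geq1/4$, equations~\eqref{eq:dual2} and~\eqref{eq:two} yield
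\[
\delta_M^{(L)}(\epsilon)\geq b\,\delta_M^{(\ell)}(\epsilon/b)\geq cL\ell^{-1/8}\geq cL(\epsilon/L)^{1/16}.
\]
Monotonicity in $\epsilon$ covers $\epsilon\geq L$.

\emph{A single spin.} Let $\Gamma(t)\leq1$ be the supremum of $\braket{\psi_0|Z_je^{-tK}Z_j|\psi_0}$ over all free chains and sites. Extend the chain and pin the spins outside an interval of $2r-1$ sites centred on $j$. The disconnected part of the pinned correlator is at most $Cr^{-1/4}$. By the gap, its connected part at time $t$ is at most $e^{-ct/r}$ times its value at $t/2$, and that value is at most $\Gamma(t/2)$ by DSS. Thus Griffiths gives
\[
\Gamma(t)\leq Cr^{-1/4}+e^{-ct/r}\,\Gamma(t/2).
\]
For large $t$, choose $r\asymp t$ so that the exponential is at most $\frac12$. Since $2^{1/4}/2<1$, iteration gives $\Gamma(t)\leq Ct^{-1/4}$. In a free chain of length $2r-1$, it follows that
\[
\chi_{Z_j}\leq2\int_0^\infty e^{-\Delta t/2}\,\Gamma(t/2)\,dt\leq Cr^{3/4}.
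\]
Now apply a field $\lambda$ at $j$ alone and pin as before. Equations~\eqref{eq:field} and~\eqref{eq:plus}, with DSS, give $\delta_{Z_j}\leq\epsilon/\lambda+Cr^{-1/8}+C\lambda r^{3/4}$. For $\epsilon\leq1$, the choices $r=\lceil1/\epsilon\rceil$ and $\lambda=r^{-7/8}$ give $\delta_{Z_j}\leq C\epsilon^{1/8}$. For $\epsilon>1$ this bound is trivial.

For the lower bound, cut out a free chain of length $\ell=\lfloor1/\epsilon\rfloor\leq L$ in which $j=\lceil L/2\rceil$ has position $\lceil\ell/2\rceil$. By Griffiths and~\eqref{eq:dual2}, this does not increase $\delta_{Z_j}$. The two-level state used above, together with~\eqref{eq:odd}, gives $\delta_{Z_j}\geq c\ell^{-1/8}\geq c\epsilon^{1/8}$.\hfill$\square$

\end{document}
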